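\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\tm}{\tau_{\rm mid}}
\newcommand{\GSV}{\operatorname{Ind}_{\rm GSV}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\ord}{ord}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}

\title[The minimal GSV index on complete intersections]{The minimal GSV index on isolated complete intersection germs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32S65, 14B05; Secondary 13D02, 58K45}
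\keywords{isolated complete intersection singularities, holomorphic vector fields, GSV index, Tjurina number, weighted homogeneous singularities}

\begin{document}

\begin{abstract}
Machado and Seade proved that the GSV index of a holomorphic vector field on an $n$-dimensional isolated hypersurface singularity is at least $1+(-1)^n\tau$. By their work and that of Liu and Zhang, this value is attained exactly on weighted homogeneous germs. We extend both statements to isolated complete intersection singularities of every dimension and codimension. The role of $\tau$ is played by the length of the $\lceil n/2\rceil$th symmetric power of the Tjurina module, which equals $\tau$ for hypersurfaces and whenever $n\le3$.

The bound with $\tau$ itself is false in every even dimension $n\ge4$. In codimension two and even dimension the index exceeds $(\frac12+\frac1n)\tau$, and we show that this constant is optimal. We also extend the odd-dimensional gap theorem to all codimensions, and we deduce Martsinkovsky's conjecture on the Auslander module for complete intersection surfaces.
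\end{abstract}

\maketitle

\section*{Introduction}

Let $(V,0)=\{f_1=\dots=f_k=0\}\subset(\CC^{n+k},0)$ be an isolated complete intersection singularity (ICIS), with $n,k\ge1$ and all $f_j$ of order at least two. Let $K(V)$ be the least GSV index of a holomorphic vector field on $V$ with an isolated zero. It is the index of a generic field \cite{BG}. For $k=1$, Machado and Seade \cite[Theorem~A]{MS} show that $K(V)\ge1+(-1)^n\tau$, with equality if and only if $V$ is weighted homogeneous. The implication from equality to weighted homogeneity for even $n$ is due to Liu and Zhang \cite[Corollary~5.3]{LZ}. The GSV index is defined on every ICIS, and we prove the theorem in that generality.

Let $T^1=\coker(Df:\OO_V^{n+k}\to\OO_V^k)$ be the Tjurina module, so that $\tau=\dim_\CC T^1$. Define the \emph{middle Tjurina number} by
\[
 \tm=\dim_\CC\Sym^{\lceil n/2\rceil}_{\OO_V}T^1 .
\]
It is an analytic invariant of the germ. It equals $\tau$ if $k=1$, since $T^1$ is then cyclic, and also if $n\le3$ (Lemma~\ref{lem:cone}).

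\begin{mainthm}\label{thmA}
On an ICIS of any dimension $n\ge1$ and any codimension, every holomorphic vector field $v$ with an isolated zero satisfies
\[
 \GSV(v;V,0)\ge1+(-1)^n\tm .
\]
One has $K(V)=1+(-1)^n\tm$ if and only if $(V,0)$ is weighted homogeneous. If $k\ge2$, the linear part of $v$ is either invertible or nilpotent, and $v$ attains the bound exactly in the first case.
\end{mainthm}

In particular, for curves, surfaces and threefolds the hypersurface theorem holds unchanged in every codimension. If $n$ is odd and $V$ is not weighted homogeneous, we prove moreover that $K(V)\ge3-\tm$ (Theorem~\ref{thm:gap}). This extends \cite[Theorem~E(1)]{MS}.

\medskip
One might expect the bound to hold with $\tau$ in all dimensions. This is false, and in codimension two we determine the best constant.

\begin{mainthm}\label{thmB}
Let $(V,0)$ be an ICIS of codimension two.
\begin{enumerate}
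\item If $n$ is odd, then $K(V)\ge1-\tau$, with equality if and only if $(V,0)$ is weighted homogeneous.
\item If $n$ is even, then
\[
 K(V)\ge1+\Bigl(\frac12+\frac1n\Bigr)\tau ,
\]
and the infimum of $K(V)/\tau$ over all such germs of dimension $n$ is $\frac12+\frac1n$.
\end{enumerate}
Hence the inequality $K(V)\ge1+\tau$ fails in every even dimension $n\ge4$.
\end{mainthm}

For surfaces, the equality case of Theorem~\ref{thmA} also proves Martsinkovsky's conjecture \cite{Mar} for complete intersections (Corollary~\ref{cor:mar}).

\medskip
The main step is Theorem~\ref{thm:formula}, which identifies $\GSV-(-1)^n\tm$ with the colength of one explicit ideal. For $k=1$ it is G\'omez-Mont's formula \cite{GM}. Other algebraic formulas for the index on an ICIS were given by Klehn \cite{Kl} for curves, by Graf von Bothmer, Ebeling and G\'omez-Mont \cite{BEG}, and by Hennings \cite{Hen}. Like the last two papers, we use the Buchsbaum--Eisenbud complexes of the Jacobian matrix. We combine them with local duality, in the spirit of Greuel \cite{Gr}. The idea of treating the equality case by comparing a length formula with a residue formula is taken from \cite{LZ}; see also \cite[Section~4]{MS}.

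\medskip
Section~\ref{sec:prelim} recalls the homological and residue descriptions of the index, and Section~\ref{sec:formula} proves the length formula. Sections~\ref{sec:bound} and~\ref{sec:gap} contain the proofs of Theorem~\ref{thmA} and of the gap theorem. Section~\ref{sec:codim2} proves Theorem~\ref{thmB}, and Section~\ref{sec:questions} lists what we do not settle.

\section{Preliminaries}\label{sec:prelim}

Put $N=n+k$ and $R=\CC\{z_1,\dots,z_N\}$, with maximal ideal $\mm$. We write $f=(f_1,\dots,f_k)$ and $\OO=\OO_V=R/(f)$. The modules of K\"ahler differentials of $\OO$ are denoted by $\Omega^p$, and length by $\ell$. The germ is \emph{weighted homogeneous} if it is isomorphic to one defined by polynomials that are homogeneous for some positive weights on the variables.

A vector field $v$ on $V$ is a derivation of $\OO$. It vanishes at the singular point. It has an ambient extension $\sum v_i\partial_{z_i}$, also denoted by $v$, with
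\[
 v(f)=Cf
\]
for a $k\times k$ matrix $C$ over $R$, the \emph{cofactor matrix}. Since $f_j\in\mm^2$, the linear part $B=Dv(0)$ does not depend on the extension. Put $I=(v_1,\dots,v_N)\subset R$.

From now on $v$ has an isolated zero on $V$. We always take an extension for which $I$ is $\mm$-primary; by Sard's theorem it suffices to add $\sum f_ju_j$ with generic constant vectors $u_j$. After a generic linear change of coordinates, $(v_1,\dots,v_n,f)$ is also $\mm$-primary. Put $\Delta=\det(\partial f_i/\partial z_{n+j})_{1\le i,j\le k}$, so that
\[
 dz_1\wedge\dots\wedge dz_n\wedge df_1\wedge\dots\wedge df_k=\Delta\,dz,\qquad dz=dz_1\wedge\dots\wedge dz_N .
\]

The GSV index \cite{GSV,BSS} is the total Poincar\'e--Hopf index of a field on the Milnor fibre that agrees with $v$ on the boundary, the latter being identified with the link. We use two known expressions for it. By \cite{BEG} it equals the homological index:
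\begin{equation}\label{eq:hom}
 \GSV(v;V,0)=\sum_{i=0}^n(-1)^i\ell(H_i),\qquad
 H_i=H_i\bigl(\Omega^n\xrightarrow{\iota_v}\cdots\xrightarrow{\iota_v}\Omega^0\bigr).
\end{equation}
Note that $H_0=R/(f,I)$. By Lehmann, Soares and Suwa \cite{LSS} (see also \cite[Chapters~5 and~6]{BSS}), it is the Grothendieck residue
\begin{equation}\label{eq:LSS}
 \GSV(v;V,0)=\Res\left[\frac{P_n\,\Delta\,dz}{v_1,\dots,v_n,f_1,\dots,f_k}\right],
\end{equation}
where $P_n\in R$ is the coefficient of $t^n$ in $\det(1+tDv)/\det(1+tC)$.

Define
\[
 \mathfrak a=(I:\det C)\subset R .
\]
The next lemma extends \cite[Proposition~4.3]{LZ}.

\begin{lemma}\label{lem:residue}
One has $\mathfrak a=\bigl((v_1,\dots,v_n,f):\Delta\bigr)$. If $P_n\in\mathfrak a$, then $\GSV(v;V,0)=0$.
\end{lemma}

\begin{proof}
Consider the column vectors
\[
 w=(v_1,\dots,v_n,f_1,\dots,f_k),\qquad u=(v_1,\dots,v_n,v(f_1),\dots,v(f_k)).
\]
Since $v(f)=Df\cdot v=Cf$, we have $u=Mv=M'w$ with $\det M=\Delta$ and $\det M'=\det C$. We claim that for all $g\in R$,
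\begin{equation}\label{eq:two}
 \Res\left[\frac{g\,\Delta\,dz}{w_1,\dots,w_N}\right]=\Res\left[\frac{g\det C\,dz}{v_1,\dots,v_N}\right].
\end{equation}
If $u$ is a regular sequence, the transformation law \cite[Chapter~5]{GH} shows that both sides equal $\Res[g\Delta\det C\,dz/(u_1,\dots,u_N)]$. In general, choose $r$ with $\mm^r\subset I\cap(w)$. By prime avoidance we can make $u$ regular by adding to its entries elements of the $\mm$-primary ideal $\mm^rI\cdot(w)$. This changes $M$ and $M'$ only modulo $\mm^r$, which affects neither side of \eqref{eq:two}.

The first assertion follows from \eqref{eq:two}, because the residue pairings on $R/I$ and $R/(w)$ are nondegenerate. The second then follows from \eqref{eq:LSS}.
\end{proof}

\section{The index and the middle Tjurina number}\label{sec:formula}

For $p\ge1$ put $\tau_p=\ell(\Sym^pT^1)$, and let $\tau_0$ be the colength in $\OO$ of the ideal of maximal minors of $Df$. Define a pairing $\Omega^{n-p}\times\Omega^p\to\OO$ by
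\[
 \alpha\wedge\beta\wedge df_1\wedge\dots\wedge df_k=\langle\alpha,\beta\rangle\,dz .
\]
Fix a bounded injective resolution $\OO\to\mathcal I^\bullet$, which exists because $\OO$ is Gorenstein. The pairing gives a morphism of complexes
\[
 \Omega^{n-p}\longrightarrow\Hom(\Omega^p,\mathcal I^\bullet),
\]
with source in degree zero. Let $Q_p$ be its cone. The following lemma is a form of the duality studied in \cite{Gr}.

\begin{lemma}\label{lem:cone}
Let $0\le p\le n$. The cohomology of $Q_p$ is concentrated in degrees $p-1$ and $p$, and both modules have length $\tau_p$. Moreover $\tau_p=\tau_{n-p}$. In particular $\tm=\tau_{\lfloor n/2\rfloor}$, and $\tm=\tau$ for $n\le3$.
\end{lemma}

\begin{proof}
Write the Jacobian matrix as $F=\OO^N\to G=\OO^k$. The complex
\begin{equation}\label{eq:res}
 0\to\Sym^pG^*\to F^*\otimes\Sym^{p-1}G^*\to\dots\to\Lambda^pF^*
\end{equation}
has cokernel $\Omega^p$ and resolves it outside the origin. Its length is $p\le\operatorname{depth}\OO$, so it is a free resolution by the acyclicity lemma. Hence $Q_p$ is represented by the resolution of $\Omega^{n-p}$, spliced through the pairing with the dual of \eqref{eq:res}. Under the identification $\Lambda^{n-p}F^*\cong\Lambda^{k+p}F$, this is the Buchsbaum--Eisenbud complex
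\[
 \mathcal C^p:\quad\cdots\to\Lambda^{k+p}F\to\Lambda^pF\to\Lambda^{p-1}F\otimes G\to\dots\to\Sym^pG
\]
of \cite[Section~A2.6]{Eis}, with its last term in cohomological degree $p$.

Choose a line in $(\CC^k,0)$ meeting the discriminant of $f$ only at $0$, and let $Y$ be its preimage. Then $Y$ is a complete intersection of dimension $n+1$, and $\OO=\OO_Y/(t)$ for a nonzerodivisor $t$. On $Y$ the maximal minors of $Df$ vanish only at the origin, so they generate an ideal of grade $n+1=N-k+1$. Under this hypothesis \cite[Theorem~A2.10]{Eis} says that $\mathcal C^p$, formed over $\OO_Y$, is a free resolution of its cokernel $M_p$. This module has finite length, and $\ell(M_p/tM_p)=\tau_p$. Reducing modulo $t$, we find that the only cohomology modules of $Q_p$ are
\[
 H^{p-1}(Q_p)=\ker(t:M_p\to M_p),\qquad H^p(Q_p)=M_p/tM_p ,
\]
and they have the same length.

Finally, $\mathcal C^{n-p}$ is dual to $\mathcal C^p$, so $M_{n-p}\cong\Ext^{n+1}_{\OO_Y}(M_p,\OO_Y)$ is the Matlis dual of $M_p$. The cokernel of $t$ on $M_{n-p}$ is therefore dual to its kernel on $M_p$, and $\tau_{n-p}=\tau_p$.
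\end{proof}

\begin{thm}\label{thm:formula}
For every field with an isolated zero on an ICIS,
\[
 \GSV(v;V,0)=
 \begin{cases}
 \ell\bigl(R/(f,I)\bigr)-\tm,& n\text{ odd},\\[2pt]
 \ell\bigl(R/(I:\det C)\bigr)+\tm,& n\text{ even}.
 \end{cases}
\]
\end{thm}

\begin{proof}
Let $\mathcal K$ be the complex in \eqref{eq:hom}, with $\Omega^j$ in cohomological degree $-j$, and put $\mathcal K'=\Hom(\mathcal K,\mathcal I^\bullet)[n]$. If $\deg\alpha+\deg\beta=n+1$, then $\alpha\wedge\beta\wedge df_1\wedge\dots\wedge df_k=0$. Contracting with $v$, and using $\iota_vdf_j=0$ in $\OO$, gives
\[
 \langle\iota_v\alpha,\beta\rangle+(-1)^{\deg\alpha}\langle\alpha,\iota_v\beta\rangle=0 .
\]
With suitable signs, the pairing thus defines a morphism $\mathcal K\to\mathcal K'$. Let $Q$ be its cone. We compute part of the cohomology of $Q$ in two ways.

Since the $H_i$ have finite length, $H^d(\mathcal K')=\Ext^n_\OO(H_d,\OO)$, which vanishes for $d<0$. Let $\phi:H_0\to\Ext^n_\OO(H_0,\OO)$ be the map induced in degree zero. The long exact sequence of the cone gives
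\begin{equation}\label{eq:first}
 H^{-1}(Q)=\ker\phi,\qquad H^{-i-1}(Q)=H_i\quad(i\ge1).
\end{equation}

On the other hand, the degree of forms gives a finite filtration of $Q$ with graded pieces $Q_p[n-p]$, $0\le p\le n$. By Lemma~\ref{lem:cone}, the $p$th column of the first page of the spectral sequence consists of two modules of length $\tau_p$, in total degrees $2p-n-1$ and $2p-n$. Put $m=\lfloor n/2\rfloor$. The total degrees $2m-n-1$ and $2m-n$ occur only in column $m$, so no differential connects them. The alternating sum of the lengths in total degrees at most $2m-n-1$ is therefore the same on every page. Each column $p<m$ contributes zero to it, and so
\begin{equation}\label{eq:second}
 \sum_{d\le2m-n-1}(-1)^d\,\ell\bigl(H^d(Q)\bigr)=(-1)^{n+1}\tm .
\end{equation}

If $n$ is odd, the sum runs over $d\le-2$. Then \eqref{eq:first} gives $\sum_{i\ge1}(-1)^i\ell(H_i)=-\tm$, and the formula follows from \eqref{eq:hom}.

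If $n$ is even, the sum runs over $d\le-1$, and we obtain
\[
 \GSV(v;V,0)=\ell(H_0)-\ell(\ker\phi)+\tm=\ell(\operatorname{im}\phi)+\tm .
\]
It remains to compute $\operatorname{im}\phi$. Let $\mathcal L$ be the Koszul complex of $v_1,\dots,v_n$ over $\OO$, which resolves $A=\OO/(v_1,\dots,v_n)$. Sending its generators to $dz_1,\dots,dz_n$ defines a morphism $\mathcal L\to\mathcal K$. The pairing pulls back to $\Delta$ times the standard self-duality of $\mathcal L$. Hence the composite
\[
 A\twoheadrightarrow H_0\xrightarrow{\ \phi\ }\Ext^n_\OO(H_0,\OO)\hookrightarrow\Ext^n_\OO(A,\OO)\cong A
\]
is multiplication by $\pm\Delta$. The third arrow is injective because $\Ext^n_\OO(-,\OO)$ is exact on modules of finite length. Thus $\operatorname{im}\phi\cong\Delta A$, which is $R/\mathfrak a$ by Lemma~\ref{lem:residue}.
\end{proof}

\section{The lower bound and the case of equality}\label{sec:bound}

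We need a dichotomy for linear parts in codimension at least two. Results of this kind go back to Saito \cite{Sai} and to Scheja and Wiebe \cite{SW}. We include a proof of the form we use.

\begin{prop}\label{prop:nilpotent}
Let $k\ge2$. Either $B$ and $C(0)$ are both nilpotent, or they are both invertible and $(V,0)$ is weighted homogeneous.
\end{prop}

\begin{proof}
We work in the completion. By the Poincar\'e--Dulac theorem there are formal coordinates in which the semisimple part of $v$ is $\sum\lambda_iz_i\partial_{z_i}$, where the $\lambda_i$ are the eigenvalues of $B$. On each jet space this part is a polynomial in $v$, so it preserves the ideal $(f)$. We may therefore choose the generators $f_j$ to be eigenvectors for it. Their eigenvalues $\delta_j$ are those of $v$ on $(f)/\mm(f)$, that is, those of $C(0)$. Each $\delta_j$ is an integral combination of the $\lambda_i$. So if $B$ is nilpotent, $C(0)$ is nilpotent too.

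Suppose that some $\lambda_i\ne0$. Apply to the $\lambda_i$ and $\delta_j$ a $\mathbb Q$-linear map $\CC\to\mathbb Q$ that does not kill all the $\lambda_i$. We obtain rational weights $w_i$, not all zero, for which each $f_j$ is homogeneous of some degree $d_j$. We shall prove that the $w_i$ are all positive or all negative. Then no $\lambda_i$ or $\delta_j$ vanishes, and the $f_j$ are weighted homogeneous polynomials. Formally isomorphic analytic germs are isomorphic \cite{Art}, so this proves the proposition.

Write $N_{<0}$ for the number of variables of negative weight, and $V_{<0}$ for the intersection of $V$ with the coordinate subspace they span. Write $k_{<0}$ for the number of equations of negative degree. We use similar notation for other conditions on the weights. Note that $\partial f_j/\partial z_i$ has degree $d_j-w_i$ and no constant term. We begin with two observations.

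\smallskip\noindent{\bf (a)} \emph{Let $X\subset V$ have positive dimension. Suppose that the differentials of $a\ge1$ of the equations involve, along $X$, only $b$ of the $dz_i$. Then $\dim X\le b-a+1$.}

Indeed, the resulting $a\times b$ matrix vanishes at $0$ and has rank $a$ on $X\setminus\{0\}$. A proper ideal of maximal minors of such a matrix has height at most $b-a+1$.

\smallskip\noindent{\bf (b)} \emph{If some weight is negative, then $\dim V_{<0}>0$; likewise for positive weights.}

Otherwise there is an $r$ such that, on $V$, the $r$th power of every variable of negative weight lies in the ideal of the remaining variables. The germ is reduced, and no variable vanishes on it since $f_j\in\mm^2$. So there is a formal arc $\gamma(t)$ in $V$ on which some variable of negative weight is nonzero. Put $s_0=\min_{w_i<0}\ord\gamma_i/|w_i|$. For rational $0\le s<s_0$, the Puiseux arc $(t^{sw_i}\gamma_i(t))_i$ passes through $0$ and lies in $V$. As $s\to s_0$, the order of one variable of negative weight tends to zero, while the variables of nonnegative weight have order at least one. This is a contradiction.

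\smallskip
\emph{Suppose that weights of both signs occur.} Put $D=\max d_j$, and assume first that $D\ge0$. Along $V_{<0}$, the differential of an equation of degree $D$ involves only variables of weight greater than $D$. Only the equations of negative degree are needed to define $V_{<0}$. By (a) and (b),
\[
 \max(1,N_{<0}-k_{<0})\le\dim V_{<0}\le N_{>D}.
\]
The coordinate subspace of weights greater than $D$ lies in $V$. Along it all the $df_j$ involve only variables of negative weight, so (a) gives $N_{>D}\le N_{<0}-k+1$. Hence $k-k_{<0}\le1$.

We have shown that at most one $d_j$ is nonnegative, and that such a degree is smaller than $\max w_i$. Symmetrically, at most one $d_j$ is nonpositive, and such a degree is larger than $\min w_i$. Since $k\ge2$, we get $k=2$ and, after renumbering,
\[
 \min w_i<d_2<0<d_1<\max w_i .
\]
Changing all signs and renumbering if necessary, assume $\max w_i\ge-\min w_i$. The axis of a variable of maximal weight lies in $V$. Every partial derivative of $f_2$ has degree less than $\max w_i$, so $df_2$ vanishes along that axis. This is impossible, since the singularity is isolated.

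\smallskip
\emph{Suppose that all weights are nonnegative and that $N_{=0}>0$.} An equation of degree zero would involve only variables of weight zero. Its differential would vanish on $V_{>0}$, which has positive dimension by (b). Hence all $d_j$ are positive, and the coordinate subspace of weight zero lies in $V$. Applying (a) to this subspace and an equation of degree $D=\max d_j$ gives $N_{=0}\le N_{\ge D}$. The coordinate subspace of weights at least $D$ also lies in $V$, and along it all the $df_j$ involve only variables of weight zero. So $N_{\ge D}\le N_{=0}-k+1$, which contradicts $k\ge2$.

The case of nonpositive weights is symmetric, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
If $n$ is odd, the inequality follows from Theorem~\ref{thm:formula}, since $(f,I)\subset\mm$. Let $n$ be even. If $\mathfrak a=R$, the index would be $0$ by Lemma~\ref{lem:residue} and $\tm>0$ by Theorem~\ref{thm:formula}. So $\mathfrak a\subset\mm$, and the inequality follows again.

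If $B$ and $C(0)$ are invertible, then $I=\mathfrak a=\mm$, and equality holds. This applies to the Euler field of a weighted homogeneous germ.

For $k=1$, equality forces weighted homogeneity by \cite[Theorem~A]{MS} and \cite[Corollary~5.3]{LZ}. Let $k\ge2$. By Proposition~\ref{prop:nilpotent}, all the remaining assertions follow once we show that the inequality is strict when $B$ and $C(0)$ are nilpotent. If $n$ is odd, equality means $(f,I)=\mm$. As $f_j\in\mm^2$, this would make $B$ invertible. If $n$ is even, equality means $\mathfrak a=\mm$. Nilpotency gives $\det(1+tB)=\det(1+tC(0))=1$, so $P_n\in\mm=\mathfrak a$. By Lemma~\ref{lem:residue} the index would be $0$, not $1+\tm$.
\end{proof}

We give an application to surfaces. Let $\mm_V$ be the maximal ideal of a normal surface singularity and $\omega$ its canonical module. The \emph{Auslander module} is the middle term $E$ of the nonsplit extension $0\to\omega\to E\to\mm_V\to0$; it is unique up to isomorphism. Martsinkovsky \cite{Mar} conjectured that $E$ is isomorphic to the module $(\Omega^1)^{**}$ of Zariski differentials exactly for weighted homogeneous germs. He proved this for quotient singularities and for hypersurfaces $z^d+g(x,y)=0$, and he established the isomorphism for graded Gorenstein germs. Behnke \cite{Beh} treated minimally elliptic singularities and a class of rational ones. See also \cite{HM,YK}.

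\begin{cor}\label{cor:mar}
For a two-dimensional ICIS the following are equivalent:
\begin{enumerate}
\item $(V,0)$ is weighted homogeneous;
\item $(\Omega^1)^{**}$ is isomorphic to the Auslander module;
\item there is a surjection $(\Omega^1)^{**}\to\mm_V$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $v$ have an isolated zero, and let $\alpha\in(\Omega^1)^{**}$. On $V\setminus\{0\}$, contracting the identity $\alpha\wedge dz_1\wedge dz_2=0$ with $v$ gives
\[
 \Delta\,\iota_v\alpha=v_1\langle\alpha,dz_2\rangle-v_2\langle\alpha,dz_1\rangle .
\]
The functions $\langle\alpha,dz_i\rangle$ extend to $V$ by normality. Hence $\iota_v(\Omega^1)^{**}\subset\mathfrak a\OO$ by Lemma~\ref{lem:residue}.

If (1) holds, the Euler field has $\mathfrak a=I=\mm$. Contraction with it then gives an exact sequence $0\to\omega\to(\Omega^1)^{**}\to\mm_V\to0$. This does not split, since $\mm_V$ is not reflexive, and (2) follows. Clearly (2) implies (3). A surjection as in (3) is contraction with a vector field, which has an isolated zero. For this field $\mathfrak a\supset\mm$, so its index is at most $1+\tau$ by Theorem~\ref{thm:formula}. Theorem~\ref{thmA} gives (1).
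\end{proof}

\section{The gap in odd dimension}\label{sec:gap}

Given Theorem~\ref{thm:formula} and Proposition~\ref{prop:nilpotent}, the method of \cite[Section~4]{MS} applies in every codimension.

\begin{thm}\label{thm:gap}
If $n$ is odd and the ICIS $(V,0)$ is not weighted homogeneous, then $K(V)\ge3-\tm$.
\end{thm}

\begin{proof}
The case $k=1$ is \cite[Theorem~E(1)]{MS}, so let $k\ge2$. By Theorems~\ref{thmA} and~\ref{thm:formula}, we must exclude $\ell(R/(f,I))=2$.

In that case $N-1$ of the components of $v$, say $v_1,\dots,v_{N-1}$, have independent linear parts. The quotient of $R$ by these components is a discrete valuation ring. In it the ideal $(v_N,f)$ is generated by $v_N+\sum c_jf_j$ for suitable constants $c_j$. Changing the ambient extension accordingly, we may assume that $I=(f,I)\supset\mm^2$. By Proposition~\ref{prop:nilpotent}, both $P_n$ and $\det C$ lie in $\mm$. So $P_n\in\mathfrak a$, and the index is zero by Lemma~\ref{lem:residue}. Theorem~\ref{thm:formula} then gives $\tm=2$.

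However, if $n\ge3$, then $\Sym^{(n+1)/2}T^1$ surjects onto $\Sym^{(n+1)/2}\CC^k$, so $\tm\ge3$. If $n=1$, then $\tm\ge\ell(T^1/\mm^2T^1)\ge k(N+1)-N\ge5$. Both cases are contradictory.
\end{proof}

The hypersurface examples of \cite{MS} show that this bound is attained in every odd dimension.

\section{Codimension two and the Tjurina number}\label{sec:codim2}

\subsection{Comparison of the two Tjurina numbers}

\begin{prop}\label{prop:compare}
If $k=2$, then $\tm\le\tau$. If in addition $n$ is even, then $\tm\ge(\frac12+\frac1n)\tau$.
\end{prop}

\begin{proof}
We may assume $n\ge2$. The symmetric algebra $G=\bigoplus_{p\ge0}\Sym^pT^1$ is the quotient of $\OO[y_1,y_2]$ by forms of degree one in $y$. As a $\CC[y_1,y_2]$-module it has generators in degree zero and relations in degree one. Its first Koszul homology is therefore concentrated in degree one, and
\[
 G_{p-1}\to G_p^{\oplus2}\to G_{p+1}\to0
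\]
is exact for $p\ge1$. Thus $2\tau_p\le\tau_{p-1}+\tau_{p+1}$ for $p\ge2$. The sequence $\tau_1,\dots,\tau_{n-1}$ is convex, and both its ends equal $\tau$ by Lemma~\ref{lem:cone}. Hence $\tm\le\tau$.

Next choose ideals $\OO=\mathfrak b_0\supset\dots\supset\mathfrak b_r=\operatorname{Ann}T^1$ with successive quotients of length one. The module $\mathfrak b_rG$ vanishes in positive degrees. Each $\mathfrak b_iG/\mathfrak b_{i+1}G$ is a graded quotient of $\CC[y_1,y_2]$, so its Hilbert function equals $p+1$ up to some degree and is nonincreasing from there on. Summing over $i$, we see that $\tau_p/(p+1)$ is nonincreasing for $p\ge1$. For $n$ even this gives $\tm/(\frac n2+1)\ge\tau_{n-1}/n=\tau/n$.
\end{proof}

\subsection{A family approaching the bound}

Let $n$ be even, $N=n+2=2a$, and $\zeta=\exp(2\pi\sqrt{-1}/N)$. In this subsection the variables are indexed by $j=0,\dots,N-1$. Put $\alpha_j=\zeta^j(1+(-1)^jg)$ and
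\[
 S=\CC\{g,x_0,\dots,x_{N-1}\}\Big/\Bigl(\sum_jx_j,\ \sum_j\alpha_jx_j\Bigr).
\]
This is the local ring of a smooth germ $W$ of dimension $n+1$. Let $\Gamma\subset W$ be the $g$-axis, with ideal $\mathfrak p=(x_0,\dots,x_{N-1})$. For integers $r\ge1$ and $s\ge2$, make the substitution
\begin{equation}\label{eq:subst}
 g=z_0^s,\qquad x_0=z_0^{rs},\qquad x_j=z_j^s\quad(j\ge1)
\end{equation}
in the two equations of $W$. We obtain the germ $V_{r,s}\subset(\CC^N,0)$ defined by
\[
 f_1=z_0^{rs}+\sum_{j\ge1}z_j^s,\qquad
 f_2=(1+z_0^s)z_0^{rs}+\sum_{j\ge1}\zeta^j\bigl(1+(-1)^jz_0^s\bigr)z_j^s .
\]
Consider the ambient fields $\theta_j=\frac1sz_j\partial_{z_j}$ for $j\ge1$, and $\theta_0=\frac1sz_0\partial_{z_0}+r\sum_{j\ge1}\theta_j$. On $V_{r,s}$ the matrix $(\theta_jf_i)$ is
\[
 \Phi=\begin{pmatrix}0&x_1&\cdots&x_{N-1}\\ g\psi&\alpha_1x_1&\cdots&\alpha_{N-1}x_{N-1}\end{pmatrix},
 \qquad \psi=\sum_j(-\zeta)^jx_j .
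\]
We regard $\Phi$ as a matrix over $S$; it does not depend on $r$ or $s$.

The $\alpha_j$ are distinct, so at least three of the $x_j$ are nonzero at each point of $W\setminus\Gamma$. Hence $\Phi$ has rank two there. The preimage of $\Gamma$ under \eqref{eq:subst} is the origin, so $V_{r,s}$ is an ICIS of dimension $n$ and codimension two. Every $\kappa\in\ker\Phi\subset S^N$ gives a vector field $v_\kappa=\sum\kappa_j\theta_j$ on each $V_{r,s}$.

\begin{lemma}\label{lem:kappa}
There is $\kappa=\kappa'+\kappa''$, with $\kappa'\in\ker\Phi$ and $\kappa''\in\mathfrak p^2\ker\Phi$, such that:
\begin{enumerate}
\item[(i)] the entries of $\kappa'$ are linear forms in $x$ over $\CC\{g\}$, and they generate $\mathfrak pS_{\mathfrak p}$;
\item[(ii)] the zero set of $\kappa$ in $W$ is a curve, and $\Gamma$ is its only branch contained in $\{x_0=0\}$;
\item[(iii)] $v_\kappa$ has an isolated zero on $V_{r,s}$ for all $r$ and $s$.
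\end{enumerate}
\end{lemma}

\begin{proof}
Put $p_i=\sum_j\zeta^{ij}x_j$ for $i\in\mathbb Z/N$, so that $\psi=p_{a+1}=p_{1-a}$. On $W\cap\{g=0\}$ we have $p_0=p_1=0$, and $p_2,\dots,p_{N-1}$ are coordinates. There the linear forms
\[
 b_j=\sum_{i=1}^{a-1}\bigl(\zeta^{ij}p_{-i}-\zeta^{-ij}p_i\bigr)
\]
satisfy
\[
 \sum_jb_jx_j=0,\qquad
 \sum_j\zeta^jb_jx_j=\sum_{i=1}^{a-1}(p_{i+1}p_{-i}-p_ip_{1-i})=p_a\psi .
\]
The same identities hold with $b_j-b_0$ in place of $b_j$. By Fourier inversion, the span of the $b_j-b_0$ contains every $p_i$ with $i\ne a$.

Let $\Phi'$ consist of the last $n+1$ columns of $\Phi$. It maps $(n+1)$-tuples of linear forms in $x$ to pairs of quadratic forms in $x$. On $W$, both spaces are free $\CC\{g\}$-modules of rank $n(n+1)$. At $g=0$ the maximal minors of $\Phi'$ generate an ideal of grade $n$, so its Buchsbaum--Rim complex is exact \cite[Theorem~A2.10]{Eis}. Its kernel is thus generated by vectors of quadratic forms and contains no nonzero linear vector. Hence our map is bijective at $g=0$, and so over $\CC\{g\}$.

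It follows that there is a vector $b'$ of linear forms with $\Phi'b'=(0,p_a\psi)^T$, and that $b'$ reduces to $(b_j-b_0)_{j\ge1}$ at $g=0$. Put $\kappa'=(p_a,-gb')$, which lies in $\ker\Phi$. By Nakayama's lemma, $p_a$ and the entries of $b'$ span all linear forms. As $g$ is a unit of $S_{\mathfrak p}$, this proves (i).

Take for $\kappa''$ a constant linear combination of generators of $\mathfrak p^2\ker\Phi$. These generators span the rank $n$ bundle $\ker\Phi$ on $W\setminus\Gamma$. By Sard's theorem, for almost all choices $\kappa$ is transverse to the zero section on $W\setminus\Gamma$, and so is its restriction to $\{x_0=0\}\setminus\Gamma$. These manifolds have dimensions $n+1$ and $n$, which gives (ii).

Finally, partition $V_{r,s}\setminus\{0\}$ according to which coordinates vanish. Since $\Phi$ has rank two, each part is smooth, and its tangent vectors are exactly the $\sum c_j\theta_j$ with $\Phi c=0$. By Sard's theorem again, for almost all choices $v_\kappa$ has only nondegenerate zeros on each part. Its zero set is then analytic and countable, so the origin is isolated in it. There are countably many pairs $(r,s)$, and (iii) follows.
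\end{proof}

Fix such a $\kappa$, and put $S_r=S/(x_0-g^r)$. Let $M=\coker(\Phi^T:S_r^2\to S_r^N)$. The vector $\kappa$ defines a map $M\to S_r$. Let $\chi_r$ be the Euler characteristic of the contraction complex $\Lambda^nM\to\dots\to\Lambda^0M$, and put $t_r=\ell(S_r^2/\Phi S_r^N)$.

\begin{lemma}\label{lem:cover}
The numbers $\chi_r$ and $t_r$ are finite. For fixed $r$ and $s\to\infty$,
\[
 \GSV(v_\kappa;V_{r,s},0)=\chi_rs^N+O(s^{N-1}),\qquad \tau(V_{r,s})\ge t_r(s-1)^N .
\]
\end{lemma}

\begin{proof}
Put $u_j=z_j^s$ for all $j$ and write $f(z)=F(u)$. Then $F$ does not depend on $s$, and $S_r=\CC\{u\}/(F)$. The group of diagonal matrices whose entries are $s$th roots of unity acts on $V_{r,s}$ and preserves $v_\kappa$. The local ring of $V_{r,s}$ is the sum of the eigenspaces $z^\beta S_r$, $\beta\in\{0,\dots,s-1\}^N$.

For a set $J$ of indices, let $M_J$ be the $S_r$-module generated by the symbols $du_j/u_j$ for $j\in J$ and $du_j$ for $j\notin J$, with relations $dF_1$ and $dF_2$. If $J=\{j:\beta_j\ne0\}$, the $\beta$-eigenspace of $\Omega^p$ is $z^\beta\Lambda^pM_J$. Indeed, in an ambient monomial form of that character, $dz_j$ occurs through $z_j^{\beta_j-1}dz_j=\frac1sz_j^{\beta_j}du_j/u_j$ if $j\in J$, and through $z_j^{s-1}dz_j=\frac1sdu_j$ otherwise.

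The elements $v_\kappa(u_j)/u_j\in S_r$ do not depend on $s$, so neither does the contraction complex of $M_J$. It is a direct summand of the complex in \eqref{eq:hom}, so its homology has finite length. Let $\chi_J$ be its Euler characteristic. By \eqref{eq:hom},
\[
 \GSV(v_\kappa;V_{r,s},0)=\sum_J(s-1)^{|J|}\chi_J .
\]
When $J$ is the set of all indices, the basis dual to the $\theta_j$ identifies $M_J$ with $M$, and $\chi_J=\chi_r$. This proves the first formula.

Similarly, if all $\beta_j\le s-2$, the $\beta$-eigenspace of $T^1$ is the quotient of $S_r^2$ by the columns $u_j\,\partial F/\partial u_j$. These generate the same submodule as the columns of $\Phi$. There are $(s-1)^N$ such $\beta$, which gives the inequality.
\end{proof}

\begin{lemma}\label{lem:count}
One has $t_r\ge nr$, and $\chi_r=(\frac n2+1)r+O(1)$ as $r\to\infty$.
\end{lemma}

\begin{proof}
Put $h=x_0-g^r$. We use the associativity formula for multiplicities: if $H$ is a finite $S$-module of dimension at most one and $H/hH$ has finite length, then
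\begin{equation}\label{eq:assoc}
 \ell(H/hH)-\ell(0:_Hh)=\sum_{\Gamma'}\ell(H_{\Gamma'})\ord_{\Gamma'}h .
\end{equation}
Here $\Gamma'$ runs over the branches of the support, and $H_{\Gamma'}$ is the localization at the generic point of $\Gamma'$. Note that $\ord_\Gamma h=r$.

The module $\coker\Phi$ is supported on $\Gamma$. The ring $S_{\mathfrak p}$ is regular of dimension $n$, and $\Phi$ has $n+2$ columns with entries in $\mathfrak p$. Counting modulo $\mathfrak p^2$ gives $\ell((\coker\Phi)_{\mathfrak p})\ge2(n+1)-(n+2)=n$. So $t_r\ge nr$ by \eqref{eq:assoc}.

For the second assertion, consider the complex of free $S$-modules
\[
 \mathcal E=\bigoplus_{i+j\le n}\Lambda^i(S^N)\otimes\Sym^j(S^2),
\]
with the $(i,j)$ summand in homological degree $i+2j$. Its differential is the derivation given by $\kappa:S^N\to S$ and $\Phi^T:S^2\to S^N$. As for \eqref{eq:res}, the part $i+j=p$ of $\mathcal E\otimes S_r$ resolves $\Lambda^pM$. Hence $\chi_r=\chi(\mathcal E\otimes S_r)$.

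Where $\Phi$ has rank two and $\kappa\ne0$, the complex $\mathcal E$ is quasi-isomorphic to the Koszul complex of a nowhere vanishing section of a rank $n$ bundle. So $\mathcal E$ is exact outside the curve $\{\kappa=0\}$. For a branch $\Gamma'\ne\Gamma$ of this curve and $r$ large, $\ord_{\Gamma'}h=\ord_{\Gamma'}x_0$, which is finite by Lemma~\ref{lem:kappa}(ii). Applying \eqref{eq:assoc} to the homology of $\mathcal E$ gives
\[
 \chi_r=r\,\chi(\mathcal E_{\mathfrak p})+O(1).
\]

Filter $\mathcal E_{\mathfrak p}$ by powers of $\mathfrak p$, giving the generators of the $(i,j)$ summand degree $i+2j$. The associated graded complex is built in the same way from the linear matrices $\Phi$ and $\kappa'$, over a polynomial ring in $n$ variables over the fraction field of $\CC\{g\}$. By Lemma~\ref{lem:kappa}(i) it is exact outside the origin. It therefore has the same Euler characteristic as $\mathcal E_{\mathfrak p}$, and its alternating Hilbert series
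\[
 E(q)=(1-q)^{-n}\sum_{i+j\le n}(-1)^i\binom{n+2}{i}(j+1)\,q^{i+2j}
\]
is a polynomial. The sum has degree $2n$, so $E$ has degree $n$. Modulo $q^{n+1}$ the restriction $i+j\le n$ may be dropped, which gives
\[
 E(q)\equiv\frac{(1-q)^2}{(1-q^2)^2}=\frac1{(1+q)^2}\pmod{q^{n+1}} .
\]
Hence $\chi(\mathcal E_{\mathfrak p})=E(1)=\sum_{l=0}^n(-1)^l(l+1)=\frac n2+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
If $n$ is odd, Theorem~\ref{thmA} and Proposition~\ref{prop:compare} give $K\ge1-\tm\ge1-\tau$. If $K=1-\tau$, the germ is weighted homogeneous by Theorem~\ref{thmA}. Conversely, on a weighted homogeneous germ the Euler field attains $K$. It is transversal to the link, so its index is $1-\mu$, where $\mu$ is the Milnor number. For such germs $\mu=\tau$ by \cite{Gr}. This proves (1).

If $n$ is even, the inequality in (2) follows from the same two results. Lemmas~\ref{lem:cover} and~\ref{lem:count} give
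\[
 \limsup_{s\to\infty}\frac{K(V_{r,s})}{\tau(V_{r,s})}\le\frac{\chi_r}{t_r}\le\frac12+\frac1n+O(1/r).
\]
Letting $r\to\infty$ shows that the constant is optimal. For $n\ge4$ it is less than one, so $K(V_{r,s})<\tau(V_{r,s})$ for suitable $r$ and $s$.
\end{proof}

\section{Further questions}\label{sec:questions}

\begin{enumerate}
\item The inequality $K\ge1+(-1)^n\tau$ holds for all ICIS of dimension at most three, and it fails in every even dimension from four on. For odd $n\ge5$ we have proved it only in codimension two, in addition to the known hypersurface case. Does it hold in higher codimension? By Theorem~\ref{thmA} it does whenever $\tm\le\tau$.
\item We have not addressed the even-dimensional gap, formulated for hypersurfaces in \cite{MS}. By Theorem~\ref{thm:formula}, its analogue for $k\ge2$ asks whether $\ell(R/(I:\det C))=2$ is impossible on an even-dimensional ICIS that is not weighted homogeneous.
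\end{enumerate}

\end{document}
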